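# The Hadamard expansion at an arbitrary timelike boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Radzikowski's theorem up to the boundary for the Klein–Gordon field with Dirichlet or Robin boundary condition on any globally hyperbolic spacetime with timelike boundary. No convexity, symmetry or restriction on glancing rays is assumed. The microlocal Hadamard condition of Contini and Strohmaier is equivalent to an explicit local form of the two-point function: the usual Hadamard parametrix plus a series of image multipoles, computed recursively from the geometry. It is also equivalent to a condition on the boundary behaviour of Wick squares. The Deutsch–Candelas expansion follows for all Hadamard states and all moving boundaries. Finally, the familiar reflected Hadamard term is valid in every non-glancing direction, but its coefficients are in general smooth only after blowing up the diagonal of the boundary.

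## 1. Introduction and statement of main results

On a spacetime without boundary there are two descriptions of a Hadamard state. One is a condition on a wave-front set. The other prescribes the singular part of the two-point function as a series determined by the local geometry. Radzikowski's theorem [R] says that they agree. The first description is used to construct states, and the second to define and compute the stress-energy tensor.

Contini and Strohmaier [CS] have recently supplied the microlocal description in the presence of a timelike boundary, and proved that Dirichlet–Hadamard states exist. We supply the local description and prove the equivalence. The obstacle is the geometry of rays. An arbitrarily small neighbourhood of a boundary point can contain rays with any number of reflections, gliding rays, shadows, and rays that branch [H, Example 24.3.11]. A sum over reflected geodesics therefore cannot describe the two-point function there in general.

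Let $\bar M$ be a globally hyperbolic spacetime with timelike boundary, of dimension $n\ge3$ and with interior $M$. Let $x$ be the distance to $\partial M$. We consider
$$P=\Box_g+V,\qquad Bu=u|_{\partial M}\quad\text{or}\quad Bu=(\partial_x-\kappa)u|_{\partial M},$$
with $V$ and $\kappa$ real and smooth. Let $G=G^+-G^-$ be the difference of the retarded and advanced Green operators [CS, CDJ]. The field algebra is generated by hermitian fields $\phi(f)$, $f\in C_c^\infty(\bar M)$. They satisfy $\phi(Pf)=0$ whenever $Bf=0$, and $[\phi(f),\phi(f')]=-i\langle f,Gf'\rangle$.

States need not be quasi-free. We only require that $\Phi(f)=\phi(f)\Omega$ be a distribution with values in the GNS space $\mathcal H$. The two-point function is then $\omega_2(z,z')=(\Phi(z),\Phi(z'))$. Following [CS], we call $\omega$ *Hadamard* if the $b$-wave-front set of $\Phi$ lies in the compressed future causal cone:
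$$\mathsf{WF}_b(\Phi)\subset\tilde V^+\bar M .$$

Near a boundary point we use a chart $U$ with coordinates $z=(x,y)$, $y=(t,\vec y)$, in which $g=h_x-dx^2$. Let $H$ be the usual Hadamard parametrix, formed with a smooth extension of $g$ and $V$ across the boundary. We describe a pair of points $(z,z')$ by
$$p=y',\qquad Z=(x,x',v),\qquad v=y-y'.$$
For a kernel $w$ we accordingly write $w(p,\varepsilon Z)=w(\varepsilon x,p+\varepsilon v;\varepsilon x',p)$. With $h_p$ the boundary metric at $p$, put
$$\sigma_0=(x+x')^2-h_p(v,v).$$
A direction $Z\ne0$ is *glancing* if $x=x'=0$ and $h_p(v,v)=0$.

Let $F(X,v)$ be the massless vacuum two-point function of the flat metric $h_p-dX^2$, and let $E_k$ be the field of a line of images behind the mirror:
$$E_0=F,\qquad E_k(X,v)=\int_0^1\frac{s^{k-1}}{(k-1)!}\,F(X+s,v)\,ds\quad(k\ge1).$$
The *image terms* are finite sums
$$I_j=\sum_{a+b+k-|\alpha|=j}c_{abk\alpha}(p)\;x^a x'^b\,D_v^\alpha E_k(x+x',v).\tag{1.1}$$
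Their coefficients are computed from the jets of $g,V,\kappa$ at $p$ by the recursion of Section 2. The first term is the ordinary image $I_0=\mp F(x+x',v)$, with the upper sign in the Dirichlet case.

We say that a kernel $w$ has the *boundary Hadamard form* in $U$ if for each $N\ge n-3$ there is $W_N\in C^\infty(U\times U)$ such that, as $\varepsilon\to0$,
$$\Big(w-H-\sum_{j\le N}I_j-W_N\Big)(p,\varepsilon Z)=O\big(\varepsilon^{N+3-n}|\log\varepsilon|\big).\tag{1.2}$$
The estimate is required with all derivatives in $(p,Z)$, locally uniformly on $\{\sigma_0>0\}$. This set contains the interior diagonal. Square brackets will denote restriction to the diagonal.

**Theorem (A).** *For a state $\omega$ the following are equivalent.*

*(a) $\omega$ is Hadamard.*

*(b) $\omega_2-H$ is smooth near the diagonal of $M\times M$, and every boundary point has a chart in which $\omega_2$ has the boundary Hadamard form.*

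*(c) $\omega_2-H$ is smooth near the diagonal of $M\times M$, and every boundary point has a chart in which, for every $k\ge0$, the function*
$$[\partial_t^k\partial_{t'}^k(\omega_2-H)]-\sum_{j=0}^{n-3+2k}[\partial_t^k\partial_{t'}^kI_j]$$
*is integrable up to the boundary.*

The first term in (c) is the expectation value of the Wick square of $\partial_t^k\phi$. Thus the $b$-wave-front condition can be tested by local observables in the interior. The next result describes the directions that (1.2) leaves out.

**Theorem (B).** *Let $\omega$ be Hadamard.*

*(1) For $w=\omega_2$, the estimate (1.2) holds on all bounded sets of $Z$, glancing directions included, in the sense of distributions in $v$.*

*(2) Near any non-glancing direction, and for small $\varepsilon$,*
$$\varepsilon^{n-2}(\omega_2-H)(p,\varepsilon Z)=A\,(\sigma_R+i0v^0)^{1-n/2}+A'\log(\sigma_R+i0v^0)+W+W'\log\varepsilon .$$
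*Here $\sigma_R,A,A',W,W'$ are smooth in $(\varepsilon,p,Z)$ up to $\varepsilon=0$. The first two terms occur only near $\sigma_0=0$, where $-\varepsilon^2\sigma_R$ is the squared interval along the once reflected geodesic.*

Let $K_{ab}=\frac12\partial_xh_{ab}|_{x=0}$ be the second fundamental form and $K=h^{ab}K_{ab}$ its trace.

**Theorem (C).** *Let $\omega$ be Hadamard, and let $L,L'$ be differential operators with smooth coefficients whose orders add up to $d$. Then*
$$[L_zL'_{z'}(\omega_2-H)]=\sum_{l=1}^{n-2+d}\frac{a_l(y)}{x^l}+b(x,y)\log x+c(x,y),$$
*with $b,c$ smooth up to the boundary. The $a_l$ and the Taylor coefficients of $b$ are independent of the state. Each is determined by finite jets of $g,V,\kappa,L,L'$ at $y$. For $n=4$,*
$$\langle{:}\phi^2{:}\rangle_\omega=\begin{cases}-\dfrac1{16\pi^2x^2}+\dfrac{K}{48\pi^2x}+O(|\log x|)&\text{(Dirichlet)},\\[2ex]\ \ \ \dfrac1{16\pi^2x^2}-\dfrac{5K+12\kappa}{48\pi^2x}+O(|\log x|)&\text{(Robin)}.\end{cases}$$

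This applies in particular to the renormalised stress-energy tensor. Our last result shows that the polar coordinates in Theorem (B) are necessary.

**Theorem (D).** *Let $n=4$ and let $\omega$ be Hadamard. Suppose that, in a conic neighbourhood of the direction $Z=(1,1,0)$ at a boundary point $p$,*
$$\omega_2-H=A/\tilde\sigma+A'\log\tilde\sigma+W,$$
*where $A,A',W,\tilde\sigma\in C^\infty(U\times U)$ and $\tilde\sigma(p,\varepsilon Z)=\varepsilon^2\sigma_0+O(\varepsilon^3)$. Then $K_{ab}=\frac13Kh_{ab}$ at $p$. In the Robin case, also $\kappa=-K/3$ at $p$.*

The proofs rest on three observations. First, modulo functions smooth up to the corner of $\bar M\times\bar M$, a Hadamard two-point function is a tangential singular integral of $G$. Second, after rescaling, $G$ is a smooth function of the scale. This follows from energy estimates, which are insensitive to the behaviour of rays. Third, positivity of the state turns a bound on Wick squares into a bound on the negative-frequency part of $\Phi$.

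We do not construct a pointwise parametrix in the glancing directions. There the expansion is proved only in the distributional sense of Theorem (B)(1). Theorem (A) shows that no further information is needed to characterise Hadamard states.

### Comparison with existing literature

The closest result is due to Costeri, Dappiaggi and Juárez-Aubry [CDJ], extending work with Singh on half-Minkowski space [CDJS]. They prove that a wave-front condition over the interior is equivalent to a sum of Hadamard terms over reflected branches. They assume infinitesimal convexity of the boundary, local finiteness of reflections, absence of reflected conjugate points, and an admissibility condition on the family of parametrices. Theorem (A) needs none of these hypotheses, and it controls the approach to the boundary. A condition over the interior alone cannot do the latter (Example 7.1). Unlike [CDJ], we do not describe singularities far from the diagonal. Their propagation is governed by [MS].

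Deutsch and Candelas [DC] postulated an expansion of the type in Theorem (C) and fixed its coefficients by examples. McAvity and Osborn [MO] derived the first terms of the Euclidean Green function at a curved boundary from the heat kernel. In a non-static spacetime, and for a general state, there is no Euclidean problem to start from.

Several of our tools are borrowed. The recursion is the Lorentzian form of Seeley's [Se]. Expanding a wave kernel around the frozen half-space problem is the method of Ivrii [Iv]. Lines of images appear for the flat Robin problem in [BF]. Hilbert-space-valued distributions are used as in [SVW, CS]. The implication (c)$\Rightarrow$(a) reverses the argument of Fewster's quantum inequality [Fe].

### Conventions

- The signature is $(+,-,\dots,-)$. Scalar products are conjugate-linear in the first variable. Kernels are taken with respect to the volume form $\varrho\,dz$.
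- The variable dual to $y$ or $v$ is $\eta=(\tau,\vec\eta)$, and $D=-i\partial$. A *tangential operator* is a properly supported pseudo-differential operator in $y$, with $x$ as a parameter.
- *Smooth* means smooth up to all boundaries and corners, and $\equiv$ denotes equality modulo smooth kernels.
- Without boundary we use two known facts. Hadamard states exist on every globally hyperbolic spacetime [FNW]. Over an open set, $\mathsf{WF}(\Phi)$ lies in the future cone if and only if $\omega_2-H$ is smooth near the diagonal [R, SVW].

Sections 2 and 3 construct the image terms and relate them to $G$. Section 4 recovers $\omega_2$ from $G$. Sections 5 and 6 prove Theorem (B), and Section 7 proves Theorem (A). Theorems (C) and (D) are proved in Section 8.

## 2. Boundary charts and image terms

Fix a boundary point. Choose coordinates $y$ on $\partial M$ in which $h$ is the Minkowski metric at that point, and extend them constantly along normal geodesics. Extend $h_x,V,\kappa$ from a small neighbourhood to $\mathbb R^n$, so that they are constant outside a compact set and $h_x$ is uniformly close to the Minkowski metric. We may assume that all causal covectors of all $h_x$ lie in the interior of $\Gamma_+\cup\Gamma_-$, where
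$$\Gamma_\pm=\{\pm\tau\ge|\vec\eta|/2\}.$$

By strong causality and finite propagation speed, the Green operators of $\bar M$ agree near the chosen point with those of the half-space $\{x\ge0\}$. We use the same letters for both. Let $G^{\rm ext}$ be the propagator on all of $\mathbb R^n$, and put $G^R=G-G^{\rm ext}$ on the half-space. The chart $U$ will be shrunk finitely many times without comment.

### Regularity of the one-particle distribution

**Lemma 2.1.** *Let $\omega$ be any state and $Q$ a tangential operator.*

*(i) $\Phi$ is smooth in $x\ge0$ with values in distributions in $y$. Moreover $B\Phi=0$ and $\mathsf{WF}_b(\Phi)\subset\tilde V^+\bar M\cup\tilde V^-\bar M$.*

*(ii) If the symbol of $Q$ has order $-\infty$ near the tangential projection of $\mathsf{WF}_b(\Phi)$, then $Q\Phi$ and $Q\partial_x\Phi$ are smooth.*

*(iii) If $Q\Phi$ is smooth near $(0,y)$ and $Q$ is elliptic at $(0,y,\eta)$, then $(0,y,\eta)\notin\mathsf{WF}_b(\Phi)$.*

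*Proof.* It suffices to treat the scalar distributions $u=(e,\Phi)$, $e\in\mathcal H$. Indeed, weakly smooth functions are smooth, and $\mathsf{WF}_b(\Phi)$ is the closure of the union of the sets $\mathsf{WF}_b(u)$ [CS, §3].

The boundary is non-characteristic, so $u|_M$ is smooth in $x$ up to $x=0$ [H, Theorem B.2.9]. Hence $u$ differs from the extension of $u|_M$ by zero by a sum $\sum_{j\le J}\delta^{(j)}(x)\otimes u_j$. Testing $u(Pf)=0$ with $f=x^{J+2}f_1(y)$ near the boundary gives $u_J=0$, so the sum vanishes. Green's formula now gives $Bu=0$.

At spacelike tangential covectors both boundary conditions satisfy the Lopatinskij–Shapiro condition. The inclusion in (i) is therefore [H, Theorem 20.1.14].

At the boundary, (ii) and (iii) follow from [H, Theorem 18.3.32]. In the interior, (ii) follows from [H, §18.1], because null covectors have $\eta\neq0$. ∎

**Lemma 2.2.** *Let $w(\theta,\cdot)$ be a smooth family of distributions in $y$ with fixed compact support, where $\theta$ ranges over a closed box. If $w\in L^2(d\theta;H^k_y)$ for all $k$, then $w$ is smooth.*

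*Proof.* Every $\theta$-derivative of $\hat w(\theta,\eta)$ is polynomially bounded in $\eta$, while $\|\hat w(\cdot,\eta)\|_{L^2}$ decays rapidly in the mean. Apply the inequality $\|f\|_{H^j}^2\le C\|f\|_{L^2}\|f\|_{H^{2j}}$ in $\theta$ to $f=\hat w(\cdot,\eta)$. ∎

### The recursion

For $\lambda=(\varepsilon,p)$ with $0\le\varepsilon\le1$, let $P_\lambda,B_\lambda$ be the operators in the variables $(x,v)$ defined by the rescaled data
$$h_{ab}(\varepsilon x,p+\varepsilon v)\,dv^adv^b-dx^2,\qquad\varepsilon^2V(\varepsilon x,p+\varepsilon v),\qquad\varepsilon\kappa(p+\varepsilon v).$$
Their Taylor coefficients $P_k,B_k$ at $\varepsilon=0$ have polynomial coefficients. Let $\hat P_k,\hat B_k$ be obtained by the substitutions $D_v\to\eta$ and $v\to i\partial_\eta$. Then
$$\hat P_0=-\partial_x^2+\mu^2,\qquad\mu=(-h_p^{ab}\eta_a\eta_b)^{1/2}.$$
For $\operatorname{Im}\tau\neq0$ and real $\vec\eta$ we can, and do, choose $\operatorname{Re}\mu>0$.

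Let $\sum\varepsilon^jc_j(x')$ be the Taylor series of $\varrho(0,p)/\varrho(\varepsilon x',p)$. Define $\gamma_j(x,x',\eta)$ as the unique solutions on $x\ge0$, decaying at infinity, of
$$\sum_{k\le j}\hat P_k\gamma_{j-k}=c_j(x')\,\delta(x-x'),\qquad\sum_{k\le j}\hat B_k\gamma_{j-k}=0.\tag{2.1}$$
Let $\gamma_j^{\rm ext}$ be the decaying solutions of the first equation on the whole line.

The operators $\hat P_k$ preserve the functions of the form $e^{\pm\mu x\pm\mu x'}$ times a polynomial in $x,x',\eta,\mu^{\pm1}$. The operator $\hat P_0$ is surjective on this class. Induction on $j$ therefore gives
$$\gamma_j-\gamma_j^{\rm ext}=r_j\,\frac{e^{-\mu(x+x')}}{2\mu},\qquad r_j=\sum_{a+b+k-|\alpha|=j}c_{abk\alpha}(p)\,x^ax'^b\eta^\alpha\mu^{-k}.\tag{2.2}$$
The sum is finite. Positive powers of $\mu$ have been removed by using that $\mu^2$ is a polynomial in $\eta$. The constraint on the indices expresses homogeneity.

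**Definition 2.3.** The image terms are given by (1.1), with the coefficients from (2.2) and
$$F(X,v)=\frac{\Gamma(n/2-1)}{4\pi^{n/2}}\big(X^2-h_p(v,v)+i0v^0\big)^{1-n/2}.$$

The distribution $F$ is smooth in $(p,X)$ with values in tempered distributions in $v$. Its Fourier transform in $v$ is supported in the closed past cone of $h_p$. Also $F-\bar F=-iG^{\rm flat}$, where $G^{\rm flat}$ is the massless propagator of $h_p-dX^2$.

## 3. The rescaled Green operators

Write $G^\pm_\lambda$, $G_\lambda$, $G^{\rm ext}_\lambda$ and $G^R_\lambda$ for the kernels belonging to the rescaled problem.

**Lemma 3.1.** *For every $f\in C_c^\infty(\mathbb R^{n-1})$, the function $\int G_\lambda(z;x',y')f(y')\,dy'$ is smooth in $(\lambda,z,x')$. The same holds with $z$ and $z'$ exchanged, and for $G_\lambda^{\rm ext}$.*

*Proof.* Multiply the unknown by a positive function equal to $e^{-\kappa_\lambda x}$ near $x=0$, where $\kappa_\lambda$ is the rescaled Robin function. This turns the Robin condition into the Neumann condition and changes only terms of order at most one in $P_\lambda$. Tangential derivatives now commute with $B$.

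The energy method [LM, Chapter 3] gives unique solvability and finite propagation speed. It also gives $\|u\|_{H^1}\le C\|P_\lambda u\|_{L^2}$ on bounded time intervals, for $u$ vanishing in the past with $Bu=0$. The constant is uniform in $\lambda$.

In $P_\lambda$ the coefficient of $\partial_x^2$ is constant and there are no terms $\partial_x\partial_y$. Hence $[P_\lambda,\partial_y^\alpha]u$ is controlled by the $H^1$-norms of $\partial_y^\beta u$ with $|\beta|\le|\alpha|$. Gronwall's lemma yields
$$\sum_{|\alpha|\le k}\|\partial_y^\alpha u\|_{H^1}\le C_k\sum_{|\alpha|\le k}\|\partial_y^\alpha P_\lambda u\|_{L^2}.\tag{3.1}$$
The $\lambda$-derivatives of $P_\lambda$ contain at most one $x$-derivative. The identity
$$G^\pm_\lambda-G^\pm_{\lambda'}=G^\pm_\lambda(P_{\lambda'}-P_\lambda)G^\pm_{\lambda'}$$
therefore shows that $G_\lambda^\pm$ is smooth in $\lambda$, each derivative costing one tangential derivative of the source. Higher $x$-derivatives of a solution are read off from the equation.

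Now let $f(x',y')$ be a test function on the half-space, and let $f_0\in L^2(dx')$. The solution $G_\lambda(f_0f)$ of the homogeneous equation is smooth in $(\lambda,z)$. Each of its derivatives is locally bounded by $C\|f_0\|_{L^2}$. Thus all $(\lambda,z)$-derivatives of
$$u_f(\lambda,z,x')=\int G_\lambda(z;x',y')f(x',y')\,dy'$$
lie in $L^2(dx')$, locally uniformly. The equation in $z'$ gives $\partial_{x'}^2u_f=u_{f_1}+\partial_{x'}u_{f_2}$ with new test functions $f_1,f_2$, depending smoothly on $\lambda$. By induction, all $x'$-derivatives of $u_f$ lie in $L^2$ as well.

The statement with the variables exchanged follows from skew-symmetry. The proof for $G^{\rm ext}_\lambda$ is the same. ∎

We may consequently restrict to $y'=0$ and define
$$G^R_\lambda(Z)=G_\lambda^R(x,v;x',0)=\varepsilon^{n-2}G^R(p,\varepsilon Z).$$
This is smooth in $(\lambda,x,x')$, up to $\varepsilon=0$, with values in distributions in $v$. Two points in the support of $G^R_\lambda$ are joined by a causal curve that meets the boundary. Hence $G_\lambda^R$ vanishes on any compact subset of $\{\sigma_0>0\}$ once $\varepsilon$ is small.

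**Lemma 3.2.** *The Taylor coefficient $G_j=\frac1{j!}\partial_\varepsilon^jG^R_\lambda|_{\varepsilon=0}$ is homogeneous of degree $j+2-n$ in $Z$. It is given by (1.1), with $F$ replaced by $G^{\rm flat}$ and $\int_0^1ds$ replaced by $\int_0^\infty ds$.*

*Proof.* Homogeneity follows from the scaling relation above. The Taylor coefficients of $G^+_\lambda(x,v;x',0)$ are likewise homogeneous, and they are supported in a cone $|\vec v|+|x-x'|\le Cv^0$. Their Fourier–Laplace transforms in $v$ therefore exist for $\operatorname{Im}\tau<0$ and decay in $x$.

Differentiate the equations
$$P_\lambda G^+_\lambda=\varrho(\varepsilon x',p)^{-1}\delta(x-x')\delta(v),\qquad B_\lambda G_\lambda^+=0$$
at $\varepsilon=0$. This shows that the transforms, multiplied by $\varrho(0,p)$, solve (2.1). So they equal $\gamma_j/\varrho(0,p)$. On the whole space we obtain $\gamma_j^{\rm ext}/\varrho(0,p)$ in the same way.

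For $X\ge0$ the flat retarded kernel has transform $e^{-\mu X}/(2\mu\varrho(0,p))$. Moreover $\mu^{-k}=\int_0^\infty s^{k-1}e^{-\mu s}ds/(k-1)!$. Together with (2.2), this proves the formula for the retarded kernels. The advanced kernels satisfy the same recursion for $\operatorname{Im}\tau>0$. Subtracting gives the claim. ∎

## 4. The positive-frequency part of the commutator

Let $m(\eta)$ be real, odd, homogeneous of degree zero and smooth for $\eta\ne0$, with $m=\pm1$ on $\Gamma_\pm$. Its inverse Fourier transform $\check m$ is odd, purely imaginary, homogeneous of degree $1-n$, and smooth away from the origin.

Choose a real $\beta\in C_c^\infty((1,2))$ with $\int\beta(\ell)\,d\ell/\ell=1$, and put $\psi(v)=\beta(|v|)\check m(v)$. Let $S_a$ be convolution in $y$ with
$$\int_0^a\ell^{1-n}\psi(v/\ell)\,\frac{d\ell}\ell .$$
This kernel equals $\check m$ for $|v|\le a$ and vanishes for $|v|\ge2a$. Thus $S_a$ is a self-adjoint tangential operator with symbol $m$ modulo order $-\infty$, and $\overline{S_au}=-S_a\bar u$.

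Fix a small $a$ and write $S=S_a$. On kernels, $S$ acts in the first variable unless a subscript says otherwise. Define
$$\Lambda=-\tfrac i2(1-S)G,\qquad\Psi=(1-S)\Phi .$$
The kernel $\Lambda$ does not depend on the state.

**Proposition 4.1.** *For every state,*
$$\omega_2-\Lambda=\tfrac12\big\{(\Psi(z),\Phi(z'))+(\Phi(z'),\Psi(z))\big\}.\tag{4.1}$$
*If the state is Hadamard, then $\omega_2\equiv\Lambda$ on $U\times U$.*

*Proof.* The commutation relation reads $-iG=\omega_2-\omega_2^T$, where $T$ exchanges the variables. Hence
$$\omega_2-\Lambda=\tfrac12(1+S)\omega_2+\tfrac12(1-S)\omega_2^T.$$
The kernel of $S$ is imaginary and the scalar product is conjugate-linear in its first variable. So this is (4.1).

Suppose that $\omega$ is Hadamard. Then $\Psi$ is smooth by Lemma 2.1(ii). Multiply $\omega_2-\Lambda$ by cutoffs in both variables, apply any number of derivatives in $x,x'$, and call the result $w$. By (4.1), its Fourier transform in $(y,y')$ satisfies
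$$|\hat w|\le C_N\langle\eta\rangle^{-N}\langle\eta'\rangle^{M_0}\quad\text{for all }N,\tag{4.2}$$
with $M_0$ independent of $N$.

For a test function $f(y)$ put
$$u(x,z')=\int\omega_2(x,y;z')f(y)\,dy,\qquad u'(x,z')=\int\omega_2^T(x,y;z')f(y)\,dy.$$
Both $(1-S_{z'})u$ and $(1+S_{z'})u'$ are scalar products with $\Psi(z')$, so they are smooth. By Lemma 3.1, $u-u'$ is smooth. Therefore
$$2u=(1-S_{z'})u+(1+S_{z'})u'+(1+S_{z'})(u-u')$$
is smooth. By Lemma 3.1 again, $\int\Lambda f\,dy$ is smooth. The closed graph theorem now gives
$$|\hat w|\le C_N\langle\eta'\rangle^{-N}\langle\eta\rangle^{M(N)}\quad\text{for all }N.\tag{4.3}$$
Given $k$, use (4.3) with $N=2k+M_0$ and (4.2) with exponent $2k+M(N)$. Their product gives $|\hat w|\le C\langle\eta\rangle^{-k}\langle\eta'\rangle^{-k}$. Thus $\omega_2-\Lambda$ is smooth. ∎

The same proof applies to a Hadamard state on the extension $\mathbb R^n$, which has no boundary. It gives $H\equiv-\frac i2(1-S)G^{\rm ext}$. Consequently
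$$\Lambda-H\equiv-\tfrac i2(1-S)G^R\quad\text{on }U\times U.\tag{4.4}$$

**Lemma 4.2.** *On $U\times U$ we have $I_j\equiv-\frac i2(1-S)G_j$.*

*Proof.* Let $I_j^-$ be defined like $I_j$, with $\bar F$ in place of $F$. For small $v$, the range $s\ge1$ does not contribute in Lemma 3.2, by the support property of $G^{\rm flat}$. Thus $-iG_j=I_j-I_j^-$ there, and
$$I_j+\tfrac i2(1-S)G_j=\tfrac12(1+S)I_j+\tfrac12(1-S)I_j^-.$$
The Fourier transform of $I_j$ in $v$ is supported in $\Gamma_-$. On this cone the symbol of $1+S$ agrees with a Schwartz function. So $(1+S)I_j$ is the convolution of a Schwartz function with a smooth family of tempered distributions, and it is smooth. The second term is treated in the same way on $\Gamma_+$. ∎

## 5. The short-distance expansion

We separate the scales in $S$ that are smaller than the separation of the two points from those that are larger.

**Lemma 5.1.** *Suppose that $w_\lambda(Z)=\varepsilon^{-d}w(p,\varepsilon Z)$ is smooth in $(\lambda,x,x')$, up to $\varepsilon=0$, with values in distributions in $v$. Then $\mathcal K(\varepsilon,p,Z)=(\psi*w_\lambda)(Z)$ is smooth. For $\varepsilon\le a$,*
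$$(Sw)(p,\varepsilon Z)=\varepsilon^d(S_1w_\lambda)(Z)+\int_\varepsilon^a\ell^d\,\mathcal K\Big(\ell,p,\frac{\varepsilon Z}\ell\Big)\frac{d\ell}\ell.\tag{5.1}$$

*Proof.* Smoothness holds because $\psi$ is a test function. The convolution of $w(p,\cdot)$ with $\ell^{1-n}\psi(\cdot/\ell)$ equals $\ell^d\mathcal K(\ell,p,\cdot/\ell)$. The scales $\ell\le\varepsilon$ in $S_a$ become $S_1$ after rescaling by $\varepsilon$. ∎

**Proposition 5.2.** *The kernel $\Lambda$ has the boundary Hadamard form. Moreover, it satisfies (1.2) on all bounded sets of $Z$ in the sense of distributions in $v$, with all derivatives in $(p,x,x')$.*

*Proof.* Let $\nu=N+3-n\ge0$ and $w=G^R-\sum_{j\le N}G_j$. By (4.4) and Lemma 4.2,
$$\Lambda-H-\sum_{j\le N}I_j\equiv-\tfrac i2(1-S)w .$$
By Taylor's formula in $\varepsilon$ and the homogeneity of the $G_j$, the kernel $w$ satisfies the hypothesis of Lemma 5.1 with $d=\nu$. Hence $((1-S)w)(p,\varepsilon Z)$ equals $\varepsilon^\nu(1-S_1)w_\lambda$ minus the integral in (5.1).

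The family $(1-S_1)w_\lambda$ is bounded in the stated distributional sense. For small $\varepsilon$, $w_\lambda$ vanishes near any given compact subset of $\{\sigma_0>0\}$. Since the kernel of $S_1$ is smooth away from the origin, $(1-S_1)w_\lambda$ is bounded in $C^\infty$ on that subset.

For the integral, let $\mathcal K_\nu$ be the Taylor polynomial of $\mathcal K$ in $Z$ containing the terms of degree less than $\nu$. Put
$$T(p,Z)=\int_0^a\ell^\nu\,\mathcal K_\nu(\ell,p,Z/\ell)\,\frac{d\ell}\ell .$$
The integral converges. It is a polynomial in $Z$ with smooth coefficients, and so defines a smooth function on $U\times U$. The integral in (5.1), minus $T(p,\varepsilon Z)$, equals
$$\int_\varepsilon^a\ell^\nu(\mathcal K-\mathcal K_\nu)\Big(\ell,p,\frac{\varepsilon Z}\ell\Big)\frac{d\ell}\ell-\int_0^\varepsilon\ell^\nu\mathcal K_\nu\Big(\ell,p,\frac{\varepsilon Z}\ell\Big)\frac{d\ell}\ell .$$
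For bounded $Z$, the first integrand and all its derivatives in $(p,Z)$ are $O(\ell^\nu(\varepsilon/\ell)^\nu)=O(\varepsilon^\nu)$. The first integral is therefore $O(\varepsilon^\nu|\log\varepsilon|)$. The second is $O(\varepsilon^\nu)$. Absorbing $\frac i2T$ into $W_N$ completes the proof. ∎

Propositions 4.1 and 5.2 prove Theorem (B)(1).

## 6. Non-glancing directions

We now determine the singularities of $G^R_\lambda$, uniformly as $\varepsilon\to0$. This section is not needed for Theorems (A), (C) and (D). We treat $v^0\ge0$, the other case being obtained by reversing time.

### Directions transversal to the boundary

Put $f_j(s)=\chi_+^{j+1-n/2}(-s)$, where $\chi_+^\alpha(s)=s_+^\alpha/\Gamma(\alpha+1)$. Then $f_j'=-f_{j-1}$ and $sf_j''=(j-n/2)f_j'$.

**Lemma 6.1.** *Near a direction with $x+x'>0$, and for small $\varepsilon$, the kernel $G^R_\lambda(Z)$ is smooth in $(\lambda,Z)$ if $\sigma_0\ne0$. If $\sigma_0=0$, it has an expansion*
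$$G^R_\lambda\sim\sum_jb_jf_j(\sigma_R),$$
*where $b_j$ and $\sigma_R$ are smooth in $(\lambda,Z)$ and the remainders become arbitrarily smooth in $(\lambda,Z)$.*

*Proof.* Skew-symmetry gives $G^R_{(\varepsilon,p)}(x,x',v)=-G^R_{(\varepsilon,p+\varepsilon v)}(x',x,-v)$. So we may assume $x'>0$. We work in a fixed bounded region containing the part of the past of the given point with $v^0\ge0$.

Rescaling Hadamard's expansion [BGP, Chapter 2] gives $G_\lambda^{{\rm ext},+}\sim\sum a_jf_j(\sigma)$ for $v^0>0$. Here $-\sigma$ is the squared geodesic interval, and all terms are smooth in $\lambda$.

Consider the geodesics from $z'$ which reach the boundary and are reflected there. At $\varepsilon=0$ their reflected parts are the straight lines issuing from the mirror image of $z'$. These foliate the half-space and are transversal to $x=0$. Both properties persist in our bounded region for small $\varepsilon$. Let $-\sigma_R$ be the squared interval along these broken geodesics. It is smooth, and $\sigma_R=\sigma_0$ at $\varepsilon=0$. The first variation formula gives
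$$g_\lambda^{-1}(d\sigma_R,d\sigma_R)=-4\sigma_R,\qquad\text{and}\qquad\sigma_R=\sigma,\quad\partial_x\sigma_R=-\partial_x\sigma\ne0\quad\text{at }x=0,$$
where $g_\lambda$ is the rescaled metric. With $a_{-1}=b_{-1}=0$, solve the transport equations
$$2g_\lambda^{-1}(d\sigma_R,db_j)+(\Box\sigma_R+2n-4j)b_j=P_\lambda b_{j-1}$$
along the reflected geodesics. The initial values at $x=0$ are
$$b_j=-a_j\quad\text{(Dirichlet)},\qquad b_j=a_j+\frac{B_\lambda(a_{j-1}+b_{j-1})}{\partial_x\sigma_R}\quad\text{(Robin)}.$$

Subtract $\sum_{j\le J}b_jf_j(\sigma_R)$, restricted to $v^0>0$, from $G^+_\lambda-G_\lambda^{{\rm ext},+}$. The difference vanishes in the past. Its images under $P_\lambda$ and $B_\lambda$ have arbitrarily many continuous derivatives in all variables when $J$ is large. After subtracting an extension of the boundary datum, (3.1) and the argument following it show that the difference has the same property. This proves both assertions. ∎

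### Timelike directions along the boundary

**Lemma 6.2.** *If $v_0$ is timelike for $h_{p_0}$, then $G^R_\lambda(Z)$ is smooth near $\lambda=(0,p_0)$, $Z=(0,0,v_0)$.*

*Proof.* The kernel $G^{\rm ext}_\lambda$ is smooth there, so we study $u(x,y)=G^+_\lambda(x,y;x',0)$ for $0\le x'\le c$, with $c$ small. Near any $y\ne0$ it agrees either with $G_\lambda$ or with zero. On $\{y\neq0\}$ it thus solves $P_\lambda u=0$, $B_\lambda u=0$, and it is smooth in $(\lambda,x,x')$ with values in distributions.

By Lemma 2.2, it suffices to bound all tangential Sobolev norms of $u$ near $v_0$, in $L^2$ over $0\le x\le c$, uniformly in $(\lambda,x')$. We do this microlocally near $(v_0,\eta_0)$ for each direction $\eta_0$. Let $\eta_0^\sharp$ be the vector dual to $\eta_0$ under $h_{p_0}$.

*Step 1: $\eta_0^\sharp$ is parallel to $v_0$.* Then $\eta_0$ is timelike. Near $\eta_0$ the equation is strictly hyperbolic with $x$ as the evolution variable. By Lemma 6.1, $u$ is uniformly smooth for $c\le x\le2c$, $y$ in a fixed neighbourhood of $v_0$, and $\varepsilon$ small. As $x$ decreases from $c$ to $0$, the bicharacteristics move $(y,\eta)$ by $O(c)$. The estimates for the hyperbolic Cauchy problem [H, §§23.1–23.2] are uniform over bounded sets of symbols. They give the required bounds for $0\le x\le c$.

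*Step 2: $\eta_0^\sharp$ is not parallel to $v_0$.* The line $v_0+\mathbb R\eta_0^\sharp$ misses the origin. It leaves the closed future cone in at least one direction. Choose a segment of it which starts at $v_0$ and ends outside this cone, where $u=0$ for small $\varepsilon$. We propagate regularity back along this segment.

As in Lemma 3.1, reduce to the Dirichlet or Neumann condition. Write
$$P_\lambda=-\partial_x^2+\partial_ah^{ab}\partial_b+P',$$
with $P'$ of first order. Let $\mathcal X$ be the Hamilton field of $h^{ab}\eta_a\eta_b$ in $(y,\eta)$, with its sign chosen to point along the segment. It depends on $x$ and $\lambda$.

Choose coordinates $(s,w)$ on $T^*\mathbb R^{n-1}$ in which the lifted segment is $\{w=0,\ 0\le s\le s_1\}$ and $\mathcal X=\partial_s$ at $\lambda=(0,p_0)$. For small $\delta>0$ put $\vartheta=\delta(s+\delta)-|w|^2$. For $\lambda$ near $(0,p_0)$, we have $\mathcal X\vartheta\ge\delta/2$ on the compact set $\{\vartheta\ge0,\ s\le s_1+\delta\}$, for all $x$ in the support of $u$.

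For $0<\vartheta_0<\delta^2/2$ let
$$q=\chi(s)\exp\big(-C_0/(\vartheta-\vartheta_0)\big)\quad\text{on }\{\vartheta>\vartheta_0\},\qquad q=0\quad\text{elsewhere}.$$
Here $\chi$ cuts off near $s=s_1$, inside the region where $u=0$. Outside that region we have $q\,\mathcal Xq\ge C_1q^2$, with $C_1\to\infty$ as $C_0\to\infty$. Let $Q=q(y,\hbar D_y)$ be the semiclassical quantisation, with compactly supported kernel.

Suppose that $u$ and $\hbar\partial_xu$ are microlocally $O(\hbar^k)$ in $L^2(dx\,dy)$ near $\operatorname{supp}q$. This holds for some $k<0$. Since $Q$ does not depend on $x$, the function $Qu$ satisfies the boundary condition. Also $P_\lambda Qu=[P_\lambda,Q]u$. Pair this equation with $Qu$. The real part gives
$$\|\hbar\partial_xQu\|^2\le C\|Qu\|^2+O(\hbar^{2k+1}).$$
In the imaginary part the two symmetric terms of $P_\lambda$ drop out on the left, and we get
$$\big|\operatorname{Re}(\operatorname{Op}(q\,\mathcal Xq)u,u)\big|\le C\|Qu\|\big(\|Qu\|+\|\hbar\partial_xQu\|\big)+O(\hbar^{2k+1}).$$
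The constant $C$ is independent of $C_0$. By the sharp Gårding inequality, with $x$ as a parameter, the left side is at least $C_1\|Qu\|^2-O(\hbar^{2k+1})$. For large $C_0$ it follows that $Qu$ and $\hbar\partial_xQu$ are $O(\hbar^{k+1/2})$.

Repeat the argument with an increasing sequence of values $\vartheta_0<\delta^2/2$. Since $\vartheta=\delta^2$ at $(v_0,\eta_0)$, we find that $u=O(\hbar^\infty)$ microlocally near that point. All bounds are uniform in $(\lambda,x')$. Finitely many neighbourhoods from Steps 1 and 2 cover all directions $\eta_0$. ∎

### Proof of Theorem (B)(2)

By Proposition 4.1 and (4.4), it suffices to treat $-\frac i2(1-S)G^R$. Apply Lemma 5.1 with $d=2-n$, and multiply by $\varepsilon^{n-2}$.

The integral takes the form $\int_\varepsilon^a\mathcal A(\ell,\varepsilon/\ell)\,d\ell/\ell$, with $\mathcal A$ smooth and depending smoothly on $(p,Z)$. Write
$$\mathcal A(\ell,s)=\mathcal A(\ell,0)+\mathcal A(0,s)-\mathcal A(0,0)+\ell s\,\mathcal A_1(\ell,s).$$
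The first three terms integrate to a smooth function plus a multiple of $\log\varepsilon$. The last gives $\varepsilon$ times an integral of the same type. Iteration and Borel's lemma show that the integral has the form $W+W'\log\varepsilon$.

It remains to treat $\frac12(1-S_1)G^R_\lambda$. Modulo smooth functions, this depends only on $G_\lambda^R$ near the given direction. If $\sigma_0\ne0$ it is smooth, by the support property and Lemmas 6.1 and 6.2.

If $\sigma_0=0$ and the direction is not glancing, then $x+x'>0$ and $v$ is timelike. Split $f_j=f_j^++f_j^-$, where $f_j^\pm$ is a multiple of $(s\pm i0)^{j+1-n/2}$. When the exponent is a non-negative integer, this power is multiplied by $\log(s\pm i0)$. The wave-front set of $f_j^\pm(\sigma_R)$ is spanned by $\pm d\sigma_R$.

At $\varepsilon=0$, the tangential part of $d\sigma_R$ is $-2h_p(v,\cdot)$. For $v^0>0$ it lies in the interior of $\Gamma_-$. Thus, modulo smooth functions, $\frac12(1-S_1)$ retains $b_jf_j^+(\sigma_R)$ and removes $b_jf_j^-(\sigma_R)$. Borel summation in powers of $\sigma_R$ gives the stated form. ∎

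## 7. Hadamard states

### Proof of Theorem (A)

(a)$\Rightarrow$(b). In the interior this is Radzikowski's theorem. At the boundary, combine Propositions 4.1 and 5.2.

(b)$\Rightarrow$(c). Use (1.2) with $N=n-3+2k$, $Z=(1,1,0)$ and $\varepsilon=x$. Each derivative in $t$ or $t'$ costs at most a factor $\varepsilon^{-1}$. So the function in (c) is $O(|\log x|)$.

(c)$\Rightarrow$(a). Over the interior $\mathsf{WF}(\Phi)$ is future-directed. Hence $\Psi$ is smooth for $x>0$. Put $w=\omega_2-\Lambda$, which is smooth near the interior diagonal by (4.4). By Proposition 5.2 and the previous implication, (c) also holds with $\Lambda$ in place of $\omega_2$. Therefore $[\partial_t^k\partial_{t'}^kw]$ is integrable up to the boundary for every $k$.

Let $\chi(y)$ be a real cutoff, and let $\langle\cdot,\cdot\rangle$ denote the sesquilinear pairing in $L^2(dy;\mathcal H)$. For fixed $x>0$, use (4.1) and the identity $2\Phi=\Psi+(1+S)\Phi$. They give
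$$\int\chi^2[\partial_t^k\partial_{t'}^kw]\,dy=\operatorname{Re}\langle\chi\partial_t^k\Psi,\chi\partial_t^k\Phi\rangle=\tfrac12\|\chi\partial_t^k\Psi\|^2+\tfrac12\operatorname{Re}\langle Q\Phi,\Phi\rangle,\tag{7.1}$$
where
$$Q=(-1)^k(1+S)\,\partial_t^k\chi^2\partial_t^k\,(1-S).$$
The symbol of $Q$ has order $-\infty$ on $\Gamma_+$ because of the last factor, and on $\Gamma_-$ because of the first. By Lemma 2.1(i) and (ii), $Q\Phi$ is smooth up to the boundary, whatever the state. The last term of (7.1) is therefore bounded as $x\to0$. Integrating in $x$, we find that $\partial_t^k\Psi$ is locally square-integrable up to the boundary for all $k$.

Choose a tangential operator $Q'$ of order zero with compactly supported kernel. We take it microsupported in $\Gamma_-$ and elliptic at the past-directed causal covectors over the given boundary point. Since $\partial_t$ is elliptic on $\Gamma_-$, we have $Q'\Psi\in L^2(dx;H^k_y)$ for all $k$. By Lemma 2.2, $Q'\Psi=Q'(1-S)\Phi$ is smooth.

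The operator $Q'(1-S)$ is elliptic at those covectors. By Lemma 2.1(iii), none of them lies in $\mathsf{WF}_b(\Phi)$. Lemma 2.1(i) now gives $\mathsf{WF}_b(\Phi)\subset\tilde V^+\bar M$. ∎

**Example 7.1.** The boundary requirement in (b) and (c) is not automatic. Consider the massless field on four-dimensional half-Minkowski space, and put
$$\Theta=(t-y^1-i0)(t+y^1-i)-x^2-(y^2)^2 .$$
Then $1/\Theta$ solves the wave equation, and it is singular only on the null line $t=y^1$, $x=y^2=0$. Let $u=\operatorname{Re}\Theta^{-1}$ in the Neumann case and $u=\operatorname{Re}\partial_x\Theta^{-1}$ in the Dirichlet case.

The coherent state with two-point function $\omega_2^{\rm vac}+u\otimes u$ has the same singularities as the vacuum throughout $M\times M$. Along $t=y^1$, $y^2=0$, however, its Wick square contains the extra term $x^{-4}$ or $4x^{-6}$, respectively. By Theorem (C) it is not Hadamard.

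### Propagation and existence

In the Dirichlet case the following statement is due to Contini and Strohmaier [CS]. We adapt their argument, so that the theorems above have content for every Robin problem too.

**Proposition 7.2.** *A state which is Hadamard near one Cauchy surface is Hadamard. Hadamard states exist for all $\bar M$, $V$ and $\kappa$.*

*Proof.* The set where the condition fails is closed. Suppose that it contains a point to the future of the Cauchy surface. By global hyperbolicity it then contains such a point $q$ with no other failure point in $J^-(q)$ to the future of that surface. Interior propagation of singularities excludes $q\in M$.

In a chart at $q\in\partial M$, both $P\Psi=-[P,S]\Phi$ and $B\Psi=-[B,S]\Phi$ are smooth by Lemma 2.1(ii). Moreover, $\Psi$ is smooth near $J^-(q)\setminus\{q\}$. Let $\theta(t)$ rise from $0$ to $1$ shortly before $t(q)$. Then $\theta\Psi$ vanishes in the past, and $P(\theta\Psi)$ and $B(\theta\Psi)$ are smooth near $J^-(q)$.

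Distributional solutions of the retarded problem are unique, by duality with the advanced problem. So (3.1) and finite propagation speed show that $\Psi$ is smooth near $q$. By Lemma 2.1(iii), the condition holds at $q$, a contradiction. The past is treated in the same way.

For existence, use the deformation of [CS, §7] to an ultrastatic past with $V=1$, and interpolate $\kappa$ to zero at the same time. There the Neumann ground state has
$$\Phi(f)=(2\Omega_0)^{-1/2}\int e^{it\Omega_0}f(t,\cdot)\,dt,\qquad\Omega_0=(\Delta_N+1)^{1/2}.$$
For $f=\chi(t)e^{-i\tau t}f_1$ and $\tau\le0$, the spectral theorem gives $\|\Phi(f)\|\le C_N\langle\tau\rangle^{-N}\|f_1\|_{L^2}$ for all $N$. By Lemmas 2.1 and 2.2 this state is Hadamard. The time-slice property and the first assertion carry it to $\bar M$. ∎

It is therefore enough to check any of the conditions of Theorem (A) near a single Cauchy surface.

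## 8. Wick polynomials and the first image term

### The first coefficient

Use normal coordinates for $h$ at $p$. Then $P_1=-K\partial_x-2xK^{ab}\partial_a\partial_b$. Put $q=K^{ab}\eta_a\eta_b$. To first order in $\varepsilon$, the equation $(\hat P_0+\varepsilon\hat P_1)u=0$ has the solutions
$$u_\pm=e^{\pm\mu x}\Big(1+\varepsilon\Big(-\frac{Kx}2-\frac{qx}{2\mu^2}\pm\frac{qx^2}{2\mu}\Big)\Big).$$
The Green function on the line is $u_+(\min(x,x'))\,u_-(\max(x,x'))/2\mu$. The reflected part is $R\,u_-(x)u_-(x')/2\mu$, where the boundary condition gives
$$R=-1\quad\text{(Dirichlet)},\qquad R=1-\varepsilon\Big(\frac{2\kappa+K}\mu+\frac q{\mu^3}\Big)\quad\text{(Robin)}.$$
Write $X=x+x'$ and $\mathcal D=K^{ab}\partial_{v^a}\partial_{v^b}$. Since $q$ corresponds to $-\mathcal D$, we obtain in every dimension
$$\begin{aligned}I_1^{\rm Dir}&=\tfrac12KXE_0-\tfrac12(x^2+x'^2)\mathcal DE_1-\tfrac12X\mathcal DE_2,\\ I_1^{\rm Rob}&=-I_1^{\rm Dir}-(2\kappa+K)E_1+\mathcal DE_3 .\end{aligned}\tag{8.1}$$

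### Proof of Theorem (C)

At $v=0$, every derivative of $E_k$ is a finite sum of terms $X^{-l}$ or $\int_0^1s^{k-1}(X+s)^{-l}ds$, with integers $l\ge1$ and coefficients smooth in $p$. Each such integral is the sum of a Laurent polynomial, a polynomial times $\log X$, and a smooth function. Thus $[L_zL'_{z'}I_j]$ has the asserted form. By homogeneity its singular terms are $O(x^{j+2-n-d}|\log x|)$, and its pole has order at most $n-2+d$.

By (1.2), the contribution of the remainder has any prescribed number of bounded derivatives when $N$ is large. Borel's lemma produces $b$, and what is left is smooth. The singular terms come only from the $I_j$, which proves state independence and locality.

Let $n=4$, $c_0=1/4\pi^2$ and $\rho^2=-h_p(v,v)$, so that $F=c_0/(X^2+\rho^2)$. At $v=0$ and modulo bounded terms,
$$E_0=\frac{c_0}{X^2},\quad E_1=\frac{c_0}X,\quad\mathcal DE_1=\frac{2Kc_0}{3X^3},\quad\mathcal DE_2=\frac{Kc_0}{3X^2},\quad\mathcal DE_3=\frac{Kc_0}{3X}.$$
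Insert these values in (8.1) with $x=x'=X/2$. This gives $c_0K/6X$ in the Dirichlet case and $-c_0(5K+12\kappa)/6X$ in the Robin case. Adding $I_0=\mp c_0/X^2$ proves the formulas. ∎

### Proof of Theorem (D)

The hypothesis is unchanged on passing to normal coordinates at $p$. It implies
$$\varepsilon^2(\omega_2-H)(p,\varepsilon Z)=u_0(Z)+\varepsilon u_1(Z)+O(\varepsilon^2|\log\varepsilon|),$$
where $u_0$ and $u_1$ are rational functions. By (1.2) with $N=1$, the function $u_1$ is (8.1) with all $s$-integrals extended to infinity after differentiation.

Take $v$ spacelike and put $\alpha=\arctan(\rho/X)$. The resulting expression is a rational function of $(Z,\rho)$ plus a rational multiple of $\alpha$. Since $\alpha$ is transcendental over these rational functions, its coefficient must vanish.

Elementary integration shows that the coefficients of $\alpha$ in $E_1,E_2,E_3$ are
$$\frac{c_0}\rho,\qquad-\frac{c_0X}\rho,\qquad\frac{c_0}2\Big(\frac{X^2}\rho-\rho\Big).$$
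The derivatives of $\alpha$, and of the logarithms that occur, are rational in $(Z,\rho)$. So $\mathcal D$ acts directly on these coefficients. With $K^\circ=(K_{ab}-\frac13Kh_{ab})v^av^b$ we have
$$\mathcal D\rho^{-1}=3K^\circ\rho^{-5},\qquad\mathcal D\rho=-K^\circ\rho^{-3}-\tfrac23K\rho^{-1}.$$
The coefficient of $\alpha$ in $u_1$ is therefore
$$3c_0\,\frac{xx'K^\circ}{\rho^5}\quad\text{(Dirichlet)},\qquad c_0\Big(\frac{3(x^2+x'^2)K^\circ}{2\rho^5}+\frac{K^\circ}{2\rho^3}-\frac{2(\kappa+K/3)}\rho\Big)\quad\text{(Robin)}.$$
It vanishes on an open set only if the trace-free part of $K_{ab}$ is zero and, in the Robin case, $\kappa=-K/3$. ∎

The exceptional case is that of an umbilic boundary with a conformally invariant boundary condition. This includes planes and spheres with the Dirichlet condition, the setting of the classical method of images.
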